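\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\lct}{\mathrm{lct}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dlog}{\operatorname{dlog}}

\begin{document}

\title[Alpha invariants of complete intersections]{Alpha invariants of Fano complete intersections of index one in arbitrary codimension}
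\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a smooth Fano complete intersection of index one, cut out by equations of degree at least $d$, has alpha invariant at least $1-\frac1d$. There is no assumption on the dimension or the codimension, and the bound is attained by hypersurfaces. We also treat singular complete intersections. The proof degenerates the ambient space along with the variety and studies the limits of the translations of affine space.
\end{abstract}

\section{Introduction}

The \emph{alpha invariant} $\alpha(X)$ of a Fano variety $X$ is the infimum of the log canonical thresholds $\lct(X;D)$ of effective divisors $D\sim_\bQ -K_X$. Lower bounds for it are needed in Tian's criterion for the existence of K\"ahler--Einstein metrics \cite{Tia,Fuj}, and in the passage from birational superrigidity to K-stability \cite{SZ}. For a smooth hypersurface of degree $d$ and index one, Cheltsov \cite{Che} proved the optimal inequality $\alpha(X)\ge 1-\frac1d$; see also \cite{CP,dFEM}. In higher codimension there are strong bounds for \emph{general} members of many families, see e.g.\ \cite{EP}. For \emph{all} smooth members, the closest earlier result is due to Zhuang \cite{Zhu}. He shows that a complete intersection of index one, dimension $n$ and codimension $r$ satisfies $\alpha(X)>\frac12$ if $n\ge 6r$, or if $r=2$ and $n\ge4$.

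The arguments that apply to all smooth members begin with a multiplicity bound along subvarieties of dimension at least $r$ \cite{Suz}. Such a bound loses its force as $r$ approaches $n$. We take a different route and obtain Cheltsov's inequality in every dimension and codimension.

\begin{thm}\label{thm:main}
Let $X\subseteq\bP^{n+r}$ be a smooth Fano complete intersection of index one and multidegree $(d_1,\dots,d_r)$, and let $d=\min_i d_i\ge2$. Then
\[
\alpha(X)\ge 1-\frac1d .
\]
\end{thm}

In particular, the hypothesis $\alpha(X)\ge\frac12$ in the criterion of \cite{SZ} holds for every smooth complete intersection of index one. Smoothness is only used along one log canonical center, and what we actually prove is the following.

\begin{thm}\label{thm:local}
Let $X\subseteq\bP^{n+r}$ be a klt Fano complete intersection of index one whose equations have degree at least $d\ge2$. Let $D\sim_\bQ -K_X$ be effective and let $\lambda=\lct(X;D)$. If $(X,\lambda D)$ is klt in a neighbourhood of $\Sing X$, then $\lambda\ge1-\frac1d$.
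\end{thm}

Thus any failure of the bound on a singular complete intersection is visible at its singular points. If the index grows with the dimension of the singular locus, no assumption on the singularities is needed.

\begin{cor}\label{cor:singular}
Let $s\ge0$, and let $X$ be a complete intersection of index $s+2$ whose equations have degree at least $d\ge2$. Assume that $\dim\Sing X\le s$. Let $H$ be the hyperplane class. Then $(X,(1-\frac1d)D)$ is log canonical for every effective $D\sim_\bQ H$.
\end{cor}

For each $d$, equality holds in Theorem \ref{thm:main} for a hypersurface of degree $d$ in $\bP^d$ with a hyperplane section that is a cone. Cones over such hypersurfaces show that Corollary \ref{cor:singular} is sharp as well.

These results fall short of the folklore conjecture, recalled in \cite{Zhu}, that every smooth Fano complete intersection is K-polystable; see \cite{CDG,LX,XZ} for recent progress on it. When $r\ge2$ they also do not reach the value $\frac{n}{n+1}$ in Tian's criterion, and we do not claim that our bound is optimal for a fixed multidegree.

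We now describe the proof. A divisor that computes $\lct(X;D)<1$ degenerates the affine cone over $X$. This step is a standard tool in K-stability, and we follow the treatment of lc places of complements in \cite{BLX}. We then extend the degeneration to the ambient affine space, giving the equations $f_i$ of $X$ a common weight $b$, and we take $b$ as small as possible. The partial derivatives survive in the limit as commuting derivations of degree $-1$. By the Jacobian criterion, suitable combinations of them are rational vector fields $\xi_i$ with $\xi_i(f_j)=\delta_{ij}$. If these were all regular, then $b$ could be decreased. So one of them has a pole, and flowing the polar divisor along it produces a valuation whose log discrepancy gives the bound. The idea of bounding a threshold by differentiating the equation of an isolated singularity appears, in a different form, in the work of Bhatt and Singh \cite{BS} on $F$-pure thresholds.

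Section \ref{sec:prelim} recalls what we need about valuations and derivations. In Section \ref{sec:fields} we attach valuations to vector fields, and in Section \ref{sec:degen} we construct the degenerations. The results above are proved in Section \ref{sec:proof}.

\section{Preliminary}\label{sec:prelim}

\subsection{Notation and conventions}

The ground field is $\bC$. We follow \cite{KM} for singularities of pairs. A \emph{graded ring} is a finitely generated algebra $A=\bigoplus_{m\ge0}A_m$ with $A_0=\bC$. Some of our rings carry a second grading, called the \emph{weight}. The word \emph{homogeneous} always refers to the degree, and \emph{bihomogeneous} refers to both gradings. A valuation $w$ on a graded domain is \emph{homogeneous} if $w(\sum h_m)=\min w(h_m)$ whenever $h_m\in A_m$.

\subsection{Log discrepancies}\label{sec:ld}

Let $K$ be a function field of transcendence degree $N$, and let $\omega\neq0$ be a rational $N$-form. For a divisorial valuation $w=c\cdot\ord_F$ of $K$, we set
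\[
a_\omega(w)=c\,(1+\ord_F\omega).
\]
Suppose that the initial forms of $z_1,\dots,z_N\in K^\times$ in $\gr_wK$ are algebraically independent. Then the forms $\dlog z_i$ are a basis of $\Omega^1(\log F)$ at the generic point of $F$. Hence
\begin{equation}\label{eq:ld}
a_\omega(w)=w\left(\frac{\omega}{\dlog z_1\wedge\dots\wedge\dlog z_N}\right).
\end{equation}

On a Calabi--Yau cone, log canonicity also controls valuations that have no center on the cone.

\begin{lem}\label{lem:twist}
Let $A$ be a normal Gorenstein graded domain, and let $\omega$ be a homogeneous generator of its canonical module. Let $h_j\in A$ be nonzero homogeneous elements and let $c_j\in\bQ_{\ge0}$. Assume that $(\Spec A,\sum c_j\dv h_j)$ is lc and that $\sum c_j\deg h_j=\deg\omega$. Then
\[
a_\omega(w)\ge\sum c_j\,w(h_j)
\]
for every homogeneous $\bZ$-valued divisorial valuation $w$ of the fraction field of $A$.
\end{lem}

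\begin{proof}
For $\tau\in\bZ$, define a valuation $w_\tau$ by $w_\tau(\sum h_m)=\min(w(h_m)+\tau m)$. For $\tau\gg0$ it is centered at the vertex of $\Spec A$. Since $\gr_{w_\tau}A\cong\gr_wA$ as rings, $w_\tau$ is again divisorial, so the inequality holds for $w_\tau$.

Choose homogeneous elements $z_i\in A$ with algebraically independent initial forms, and apply \eqref{eq:ld} to both valuations. This gives $a_\omega(w_\tau)=a_\omega(w)+\tau\deg\omega$. The right-hand side of the inequality changes by the same amount.
\end{proof}

\subsection{Locally nilpotent derivations}\label{sec:lnd}

We use the slice theorem (see \cite[Chapter 1]{Fre}): if $\xi$ is a locally nilpotent derivation of a $\bC$-domain $T$ and $\xi(z)=1$ for some $z\in T$, then $T$ is the polynomial ring $(\ker\xi)[z]$.

Let $A$ and $\omega$ be as in Lemma \ref{lem:twist}, let $K$ be the fraction field of $A$, and let $0\ne x\in A_1$. Let $\xi\neq0$ be a locally nilpotent derivation of $A[1/x]$, and let $K_0$ be its kernel on $K$. After inverting an element of the kernel, the slice theorem applies. So there is $z\in K$ with $\xi(z)=1$, and for any such $z$ we have
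\begin{equation}\label{eq:slice}
K=K_0(z),\qquad A\subseteq K_0[z],\qquad \omega=\omega_0\wedge dz,
\end{equation}
where $\omega_0$ is a form of top degree on $K_0$. To see the last equality, note that $\exp(t\xi)^*\omega/\omega$ is a unit of $A[1/x][t]$. It is therefore independent of $t$, so $\omega$ is invariant under the flow of $\xi$.

\section{Valuations from vector fields}\label{sec:fields}

In this section $A$ is a normal Gorenstein graded domain of dimension $N$ with fraction field $K$, and $\omega$ is a homogeneous generator of its canonical module. We fix nonzero elements $f_i\in A_{d_i}$ $(1\le i\le r)$, $g\in A_k$ and $x\in A_1$, and a rational number $0<\lambda<1$. We assume that $\deg\omega=\sum d_i+1$ and that
\begin{equation}\label{eq:pair}
\Big(\Spec A,\ \sum_{i=1}^r\dv f_i+\frac{\lambda}{k}\dv g+(1-\lambda)\dv x\Big)\quad\text{is lc.}
\end{equation}
By Lemma \ref{lem:twist}, every homogeneous $\bZ$-valued divisorial valuation $w$ of $K$ satisfies
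\begin{equation}\label{eq:key}
a_\omega(w)\ge\sum_{i=1}^r w(f_i)+\frac{\lambda}{k}\,w(g)+(1-\lambda)\,w(x).
\end{equation}

\begin{lem}\label{lem:tangent}
No nonzero homogeneous derivation of $A$ of degree $-1$ kills $x,f_1,\dots,f_r$.
\end{lem}

\begin{proof}
Such a derivation $\xi$ is locally nilpotent. In the notation of \eqref{eq:slice}, let $w=-\deg_z$. For $0\neq h\in A$ we have $w(h)=-\max\{j\mid\xi^jh\ne0\}$. Hence $w$ is homogeneous, $w(x)=w(f_i)=0$ and $w(g)\ge-k$. Since $dz$ has a double pole at infinity, $a_\omega(w)=-1$. Now \eqref{eq:key} gives $-1\ge-\lambda$, a contradiction.
\end{proof}

The constant $1-\frac1d$ comes from the next lemma.

\begin{lem}\label{lem:pole}
Fix $i$. Let $\xi$ be a homogeneous locally nilpotent derivation of $A[1/x]$ such that
\[
\xi(x)=0,\qquad \xi(f_j)=\delta_{ij}\ \text{ for all } j,\qquad \xi^{k+1}(g)=0 .
\]
If $\xi(A)\not\subseteq A$, then $\lambda\ge1-\frac1{d_i}$.
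\end{lem}

\begin{proof}
Since $A$ is normal, the vector field $\xi$ has a pole along some prime divisor of $\Spec A$. All such divisors are components of $\dv x$. Let $W$ be one along which the order $p\ge1$ of the pole is maximal. Let $u=\ord_W$, a homogeneous valuation, and let $\pi$ be a local equation of $W$ at its generic point.

The vector field $\pi^p\xi$ is regular at that point and is not divisible by $\pi$. It kills $x$, which is a unit times a positive power of $\pi$, so it is tangent to $W$. It is therefore a primitive element of the free $\cO_{\Spec A,W}$-module $T(-\log W)$. In particular,
\begin{equation}\label{eq:drop}
u(\xi h)\ge u(h)-p\qquad\text{for all }h\in K.
\end{equation}

We apply \eqref{eq:slice} with $z=f_i$. As $x\in K_0$, the restriction of $u$ to $K_0$ is nontrivial, hence divisorial. Let $w$ be its Gauss extension to $K=K_0(f_i)$:
\[
w\Big(\sum_j c_jf_i^j\Big)=\min_j u(c_j)\qquad(c_j\in K_0).
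\]
This is a divisorial valuation. Since $u(f_i)\ge0$, the Gauss extension of $u$ to $K[T]$ is invariant under $T\mapsto T+f_i$. By Taylor's formula,
\begin{equation}\label{eq:taylor}
w(h)=\min_{j\ge0}u(\xi^jh)\qquad\text{for all }h\in K_0[f_i].
\end{equation}
It follows that $w$ is homogeneous. We now estimate each term of \eqref{eq:key}.

First we compute $a_\omega(w)$. Choose $z_1,\dots,z_{N-1}\in K_0$ whose initial forms with respect to $u$ are algebraically independent, and write
\[
\omega_0=\varphi\cdot\dlog z_1\wedge\dots\wedge\dlog z_{N-1},\qquad\varphi\in K_0 .
\]
Formula \eqref{eq:ld} with $z_N=f_i$ gives $a_\omega(w)=u(\varphi)$. The form $\pi^{-1}\omega$ generates $\Omega^N(\log W)$. Its contraction with $\pi^p\xi$ is $\pm\pi^{p-1}\omega_0$, which is therefore primitive in $\Omega^{N-1}(\log W)$. The form $\dlog z_1\wedge\dots\wedge\dlog z_{N-1}$ is primitive as well, by Section \ref{sec:ld}. Hence
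\[
a_\omega(w)=1-p .
\]

Next, $w(x)=u(x)\ge1$, $w(f_i)=0$, and $w(f_j)=u(f_j)\ge0$ for $j\ne i$. Let $J\le k$ be the largest integer with $\xi^Jg\ne0$. By \eqref{eq:drop} and \eqref{eq:taylor}, $w(g)\ge-pJ$. Substituting all this into \eqref{eq:key}, we obtain
\begin{equation}\label{eq:p}
p\le\lambda\Big(1+\frac{pJ}{k}\Big).
\end{equation}

If $p\ge d_i$, then \eqref{eq:p} and $J\le k$ give $\lambda\ge\frac{p}{p+1}>1-\frac1{d_i}$.

Suppose that $p<d_i$. By the maximality of $p$, the vector field $x^p\xi$ has no poles, so it is a derivation of $A$. Its degree is $p-d_i$. Then $(x^p\xi)^Jg=x^{pJ}\xi^Jg$ is a nonzero element of $A$ of degree $k-J(d_i-p)$, and so $J\le\frac{k}{d_i-p}$. By \eqref{eq:p},
\[
\lambda\ge\frac{p(d_i-p)}{d_i}\ge1-\frac1{d_i}. \qedhere
\]
\end{proof}

\section{Degenerating the ambient space}\label{sec:degen}

Let $X\subseteq\bP^{n+r}$ be a klt Fano complete intersection of index one, with equations $f_i$ of degree $d_i$ and hyperplane class $H$. Thus $\sum d_i=n+r$. Let
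\[
S=\bC[x_0,\dots,x_{n+r}],\qquad R=S/(f_1,\dots,f_r)=\bigoplus_{m\ge0} H^0(X,mH).
\]
Let $D\sim_\bQ H$ be effective, and write $D=\frac1k\dv g$ with $g\in R_k$. Throughout this section we assume that $\lambda=\lct(X;D)<1$.

\subsection{The cone}

A prime divisor $E$ over $X$ defines a homogeneous valuation $v$ on $R$, given on sections by $\ord_E$. We set $\cF^\mu R=\{h\in R\mid v(h)\ge\mu\}$, and we write $\mathrm{in}(h)\in\gr_vR$ for initial forms. The following statement is standard (cf.\ \cite{BLX}). We include a proof because we need it for the whole ring $R$ and not only for a Veronese subring.

\begin{prop}\label{prop:cone}
There is a prime divisor $E$ over $X$ computing $\lct(X;D)$ with the following properties.
\begin{enumerate}
\item $B=\gr_vR$ is a finitely generated normal Gorenstein domain.
\item For general $x\in R_1$, we have $v(x)=0$ and the pair
\[
\Big(\Spec B,\ \frac\lambda k\dv\mathrm{in}(g)+(1-\lambda)\dv\mathrm{in}(x)\Big)
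\]
is lc.
\end{enumerate}
\end{prop}

\begin{proof}
We begin with the usual tie-breaking. Take a log resolution $\sigma:Y\to X$ of $(X,D)$ and an effective divisor $D'\sim_\bQ H$ such that $\sigma$ also resolves $D+D'$. Writing $\sigma^*H$ as ample plus effective and perturbing the effective part, we may assume two things. Every lc place $E\subseteq Y$ of $(X,\lambda D)$ has $\ord_ED'>0$, and exactly one of them minimizes $\ord_ED/\ord_ED'$. Let $E$ be this one. For $0<\epsilon\ll1$, set
\[
\Delta'=(1-\epsilon)\lambda D+\epsilon\lambda\,\frac{\ord_ED}{\ord_ED'}\,D'\sim_\bQ\lambda'H .
\]
Then $\lambda'<1$, and $(X,\Delta')$ is lc with $E$ as its only lc place. By \cite[Corollaries 1.4.3 and 1.3.2]{BCHM}, $E$ lies on a birational model of Fano type, which is a Mori dream space. Hence the ring
\[
\cR=\bigoplus_{j\in\bZ}t^{-j}\cF^jR
\]
is finitely generated. It is normal, and $\cR/(t)=B$.

Let $C=\Spec R$, $\cC=\Spec\cR$ and $C_0=\Spec B$. The morphism $\cC\to C\times\bA^1$ is an isomorphism where $t\neq0$. The divisor $C_0$ corresponds to the monomial valuation with weights $(1,1)$ along $E$ and $(t=0)$. Let $\Delta=\sum c_j\dv h_j$ be the cone over a boundary on $X$ for which $E$ has log discrepancy zero, and set $\Delta_\cC=\sum c_j\dv(t^{-v(h_j)}h_j)$. Then $(\cC,C_0+\Delta_\cC)$ is the crepant pullback of
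\[
(C\times\bA^1,\ C\times\{0\}+\Delta\times\bA^1).
\]
Moreover $K_\cC$ is Cartier, because $K_C$ is trivial and $C_0$ is principal.

We apply this first to the cone over $\Delta'$. Since $\lambda'<1$, the product pair is lc, and its lc places are the monomial valuations with weights $(q,q')$ along $E$ and $(t=0)$. Such a valuation has a center on $\cC$ only if $q\ge q'$. If $q>q'$, it is positive on $\Delta'_\cC$. Thus $(\cC,C_0)$ is plt. By \cite[5.50, 5.51 and 5.22]{KM}, $C_0$ is normal, klt and Cohen--Macaulay. Its canonical divisor is Cartier by adjunction. This proves (1).

For general $x$, the pair $(X,\lambda D+(1-\lambda)\dv x)$ is lc and Calabi--Yau, so the cone over it is lc. Applying the construction to this boundary, and then adjunction to $C_0$, we get (2).
\end{proof}

\subsection{The ambient space}

We fix $E$ as in Proposition \ref{prop:cone}. The ring $B$ is graded by the degree and by the weight coming from $v$. Fix bihomogeneous generators $\eta_1,\dots,\eta_M$ of $B$, of degrees $m_j>0$ and weights $w_j\ge0$. Fix also bihomogeneous generators $P_1,\dots,P_L$ of the ideal of relations among them, and let $q_\ell$ be the weight of $P_\ell$.

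A \emph{lifting} is a tuple $y=(y_1,\dots,y_M)$ with $y_j\in S_{m_j}$, such that the image of $y_j$ in $R$ has initial form $\eta_j$. For any lifting, the monomials $y^\alpha$ with $\alpha\cdot w\ge\mu$ span $\cF^\mu R$. In particular, the $y_j$ and the $f_i$ generate $S$.

Given a rational number $b\ge0$, we assign to the monomial $y^\alpha f^\beta$ the weight $\alpha\cdot w+b|\beta|$. Let $\cF^\mu S$ be the span of the monomials of weight at least $\mu$. This is a multiplicative filtration, it is finite in each degree, and it maps onto the filtration of $R$.

\begin{defn}\label{defn:adm}
The pair $(y,b)$ is \emph{admissible} if each $P_\ell(y)$ is a linear combination of monomials $y^\alpha f^\beta$ of degree $\deg P_\ell$ and weight at least $q_\ell$, where those with $\beta=0$ have weight strictly greater than $q_\ell$.
\end{defn}

\begin{lem}\label{lem:min}
Admissible pairs exist, and among them there is one with $b$ minimal.
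\end{lem}

\begin{proof}
For any lifting $y$, the image of $P_\ell(y)$ in $R$ lies in $\cF^{>q_\ell}R$. So $P_\ell(y)$ is a linear combination of monomials $y^\alpha$ of weight greater than $q_\ell$ and of monomials with $\beta\ne0$. Hence $(y,b)$ is admissible for $b\gg0$.

Once the lifting and these expressions are chosen, the conditions on $b$ are $b\ge0$ and finitely many inequalities $b|\beta|\ge q_\ell-\alpha\cdot w$. Their right-hand sides are integers, and $1\le|\beta|\le e:=\max_\ell\deg P_\ell$. The least solution therefore lies in the discrete set $\frac1{e!}\bZ_{\ge0}$, which does not depend on the choices.
\end{proof}

Let $(y,b)$ be admissible and let $A=\gr_\cF S$. It is graded by degree and by weight, and all weights are nonnegative. Let $\bar f_i\in A$ be the class of $f_i$ in weight $b$. There is a natural surjection $A\to B$. For general $x\in R_1$, choose bihomogeneous lifts $\bar g,\bar x\in A$ of $\mathrm{in}(g)$ and $\mathrm{in}(x)$. Note that $\bar x$ has weight zero.

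\begin{lem}\label{lem:ambient}
We have $A/(\bar f_1,\dots,\bar f_r)=B$. The ring $A$ and the elements $\bar f_i,\bar g,\bar x$ satisfy the assumptions of Section \ref{sec:fields}.
\end{lem}

\begin{proof}
The ring $A/(\bar f_1,\dots,\bar f_r)$ surjects onto $B$ and is generated by the classes of the $y_j$. By admissibility these classes satisfy the relations $P_\ell$, so the surjection is an isomorphism.

The rings $A$ and $B$ have the same Hilbert series as $S$ and $R$. Thus $H_B(t)=H_A(t)\prod(1-t^{d_i})$, and $\bar f_1,\dots,\bar f_r$ is a regular sequence by \cite[Section 3]{Sta}. It follows that each quotient $A/(\bar f_1,\dots,\bar f_i)$, for $0\le i\le r$, is a normal Gorenstein domain. The Hilbert series of $A$ also shows that $\deg\omega=n+r+1=\sum d_i+1$.

Starting from Proposition \ref{prop:cone}(2), we apply inversion of adjunction for log canonicity \cite{Kaw} $r$ times. This shows that the pair \eqref{eq:pair} is lc near the vertex. By homogeneity it is lc everywhere.
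\end{proof}

\begin{lem}\label{lem:split}
Assume that $b>0$, and that $A$ has commuting bihomogeneous locally nilpotent derivations $\xi_1,\dots,\xi_r$ with $\xi_i(\bar f_j)=\delta_{ij}$. Then $b$ is not minimal.
\end{lem}

\begin{proof}
Let $A'=\bigcap_i\ker\xi_i$. By the slice theorem, $A$ is the polynomial ring $A'[\bar f_1,\dots,\bar f_r]$. So $A'\to B$ is an isomorphism of bigraded rings. Let $\eta_j'\in A'$ correspond to $\eta_j$, and let $y_j'\in\cF^{w_j}S_{m_j}$ represent $\eta'_j$. Then $y'$ is a lifting.

Since the $\eta_j'$ and the $\bar f_i$ generate $A$, the filtration of $S$ defined by $(y',b)$ is again $\cF$. As $P_\ell(\eta')=0$, we have $P_\ell(y')\in\cF^{>q_\ell}S$. Hence $P_\ell(y')$ is a linear combination of monomials in $y'$ and $f$, all of weight strictly greater than $q_\ell$. These finitely many strict inequalities persist when $b$ is replaced by a slightly smaller number $b'>0$. Thus $(y',b')$ is admissible.
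\end{proof}

\section{Lower bounds of alpha invariants}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
We may assume that $\lambda<1$, and we keep the notation of Section \ref{sec:degen}. Let $Z\subseteq X$ be the center of $E$. It is an lc center of $(X,\lambda D)$, so $X$ is smooth along $Z$. By Lemma \ref{lem:min} we may choose an admissible pair $(y,b)$ with $b$ minimal. Let $A$, $\bar f_i$, $\bar g$ and $\bar x$ be as in Lemma \ref{lem:ambient}.

Write $\partial_\nu=\partial/\partial x_\nu$. Let $a$ be the smallest number such that
\[
\partial_\nu(\cF^\mu S)\subseteq\cF^{\mu-a}S\qquad\text{for all }\nu\text{ and }\mu .
\]
It exists because, by the Leibniz rule, the condition can be tested on the generators $y_j$ and $f_i$. We have $a>0$. Indeed, $\cF^{>0}S$ contains a nonzero homogeneous polynomial, one of its iterated derivatives is a nonzero constant, and $1\notin\cF^{>0}S$.

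The $\partial_\nu$ induce commuting derivations $\bar\partial_\nu$ of $A$, of degree $-1$ and weight $-a$. By the choice of $a$, they are not all zero. Since $A$ has no negative weights, they kill the subring $A^{(0)}$ of weight zero, and in particular they kill $\bar x$.

If $a>b$, they also kill every $\bar f_i$, which contradicts Lemma \ref{lem:tangent}. Hence $b\ge a>0$. It follows that $\cF^{>0}S$ contains the $f_i$. It is therefore the homogeneous ideal $I_Z$ of $Z$, and $A^{(0)}=S/I_Z$.

Since $X$ is smooth along $Z$, some $\partial_\nu f_1$ does not lie in $I_Z$. As it lies in $\cF^{b-a}S$, we get $a=b$. Consequently
\[
\bar\partial_\nu(\bar f_j)=(\partial_\nu f_j\bmod I_Z)\in A^{(0)}.
\]

By the Jacobian criterion, this matrix has rank $r$ at every point of $\Spec A^{(0)}[1/\bar x]$. So there are elements $c_{i\nu}\in A^{(0)}[1/\bar x]$, which we may take homogeneous of degree $1-d_i$, such that the derivations
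\[
\xi_i=\sum_\nu c_{i\nu}\bar\partial_\nu\qquad(1\le i\le r)
\]
of $A[1/\bar x]$ satisfy $\xi_i(\bar f_j)=\delta_{ij}$. They are bihomogeneous and they kill $\bar x$. The $\bar\partial_\nu$ commute, kill the coefficients $c_{i\nu}$, and lower the degree by one. Hence the $\xi_i$ commute, they are locally nilpotent, and $\xi_i^{k+1}(\bar g)=0$.

By Lemma \ref{lem:split} and the minimality of $b$, some $\xi_i$ does not preserve $A$. Lemma \ref{lem:pole} now gives $\lambda\ge1-\frac1{d_i}\ge1-\frac1d$.
\end{proof}

Theorem \ref{thm:main} is the case $\Sing X=\emptyset$ of Theorem \ref{thm:local}.

\begin{proof}[Proof of Corollary \ref{cor:singular}]
The index of $X$ is at most $\dim X$, so $\Sing X$ has codimension at least two and $X$ is normal. Let $H_1,\dots,H_{s+1}$ be general hyperplanes, and let $Y=X\cap H_1\cap\dots\cap H_{s+1}$. Then $Y$ is a smooth complete intersection of index one. The affine cones over $X$, over $Y$ and over the intermediate linear sections are normal and Gorenstein.

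Put $\lambda=1-\frac1d$. By Theorem \ref{thm:main}, the pair $(Y,\lambda D|_Y)$ is lc. Since $-(K_Y+\lambda D|_Y)$ is ample, the cone over this pair is lc too. Applying inversion of adjunction \cite{Kaw} $s+1$ times, we see that the cone over $(X,\lambda D+\sum H_i)$ is lc near its vertex, and hence everywhere. In particular $(X,\lambda D)$ is lc.
\end{proof}

\begin{thebibliography}{BCHM}

\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. Hacon and J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

\bibitem[BLX]{BLX} H. Blum, Y. Liu and C. Xu, \emph{Openness of K-semistability for Fano varieties}, Duke Math. J. 171 (2022).

\bibitem[BS]{BS} B. Bhatt and A. K. Singh, \emph{The $F$-pure threshold of a Calabi--Yau hypersurface}, Math. Ann. 362 (2015).

\bibitem[CDG]{CDG} L. Campo, K. DeVleming and T. Duarte Guerreiro, \emph{K-stability of complete intersections}, arXiv:2608.09293.

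\bibitem[Che]{Che} I. Cheltsov, \emph{Log canonical thresholds on hypersurfaces}, Sb. Math. 192 (2001).

\bibitem[CP]{CP} I. Cheltsov and J. Park, \emph{Global log-canonical thresholds and generalized Eckardt points}, Sb. Math. 193 (2002).

\bibitem[dFEM]{dFEM} T. de Fernex, L. Ein and M. Musta\c t\u a, \emph{Bounds for log canonical thresholds with applications to birational rigidity}, Math. Res. Lett. 10 (2003).

\bibitem[EP]{EP} T. Eckl and A. Pukhlikov, \emph{On the global log canonical threshold of Fano complete intersections}, Eur. J. Math. 2 (2016).

\bibitem[Fre]{Fre} G. Freudenburg, \emph{Algebraic theory of locally nilpotent derivations}, 2nd ed., Springer, 2017.

\bibitem[Fuj]{Fuj} K. Fujita, \emph{K-stability of Fano manifolds with not small alpha invariants}, J. Inst. Math. Jussieu 18 (2019).

\bibitem[Kaw]{Kaw} M. Kawakita, \emph{Inversion of adjunction on log canonicity}, Invent. Math. 167 (2007).

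\bibitem[KM]{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[LX]{LX} K. Liu and H. Xu, \emph{K\"ahler--Einstein metrics on quartic hypersurfaces}, arXiv:2611.38927.

\bibitem[Sta]{Sta} R. Stanley, \emph{Hilbert functions of graded algebras}, Adv. Math. 28 (1978).

\bibitem[Suz]{Suz} F. Suzuki, \emph{Birational rigidity of complete intersections}, Math. Z. 285 (2017).

\bibitem[SZ]{SZ} C. Stibitz and Z. Zhuang, \emph{K-stability of birationally superrigid Fano varieties}, Compos. Math. 155 (2019).

\bibitem[Tia]{Tia} G. Tian, \emph{On K\"ahler--Einstein metrics on certain K\"ahler manifolds with $C_1(M)>0$}, Invent. Math. 89 (1987).

\bibitem[XZ]{XZ} C. Xu and Z. Zhuang, \emph{Open problems in K-stability of Fano varieties}, arXiv:2601.15576.

\bibitem[Zhu]{Zhu} Z. Zhuang, \emph{Birational superrigidity and K-stability of Fano complete intersections of index one} (with an appendix written jointly with C. Stibitz), arXiv:1802.08389.

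\end{thebibliography}

\end{document}
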